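\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}

\begin{document}
\title[Ternary Ranges]{Ternary Subalgebras and Bimodule Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when Solel's conjecture holds: the range of a
contractive, idempotent, MASA bimodule map on $B(\cl H)$ is a ternary
subalgebra if and only if it is weak*-closed, and its weak*-closure is
always a ternary subalgebra. No separability is assumed. We also
strengthen Paulsen's counterexample. Every MASA that is not atomic
admits a counterexample, and when $\cl H$ is separable the range need not even be
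linearly isometric to a ternary subalgebra of $B(\cl H)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cl H$ be a Hilbert space of any dimension, let $\cl M\subseteq
B(\cl H)$ be a maximal abelian selfadjoint subalgebra (MASA), and let
$\Phi$ be a contractive, idempotent $\cl M$-bimodule map on $B(\cl H)$,
with range $\cl R(\Phi)$. A subspace of $B(\cl H)$ is a {\em ternary
subalgebra} if it is closed under the product $AB^*C$. We prove that
the weak*-closure of $\cl R(\Phi)$ is always a ternary subalgebra, and
that $\cl R(\Phi)$ itself is a ternary subalgebra if and only if it is
weak*-closed (Theorem~\ref{main}). We also show that all such ranges
are ternary subalgebras if and only if $\cl M$ is atomic. For every
other MASA on a separable space, we find a unital, completely positive
$\Phi$ whose range is not linearly isometric to any ternary subalgebra
of $B(\cl H)$.

Solel \cite{So} showed that $\cl R(\Phi)$ is a ternary subalgebra when
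$\Phi$ is weak*-continuous, and Katavolos and Paulsen \cite{KP} gave a
second proof. Solel's conjecture, that the continuity is not needed,
has been recorded in two forms. In \cite{KP0} the range is assumed to
be weak*-closed, while in \cite{KP} nothing is assumed about it.
Paulsen \cite{Pa2} disproved the unrestricted form with an example
over $L^\infty(\bb T)$. To our knowledge the weak*-closed form has
remained open. Our theorem proves it, and shows that every range that
is not weak*-closed is a counterexample to the unrestricted form. It
also answers \cite[Problem~3.3]{Pa2}. For later work on the ranges of
weak*-continuous idempotents and their intersections, see \cite{ET}.

The two implications have different proofs. To identify the
weak*-closure, we dilate the inclusion of the Choi--Effros algebra into
$B(\cl H)$ and observe that the commutant of the dilation compresses
into the center of that algebra. For the converse, we prove that an
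AW*-algebra of operators that contains a MASA of $B(\cl H)$ is a von
Neumann algebra. This is an automatic normality theorem in the spirit
of Feldman and Fell \cite{FF}, with the MASA taking the place of
separability. It uses a theorem of Pedersen \cite{Pe} and the
extension by Heunen and Reyes \cite{HR} of Kadison's diagonalization
theorem \cite{Ka}.

Section~2 contains the theorem on AW*-algebras. In Section~3 we obtain
our examples from $\bb Z$-equivariant maps, and in Section~4 we prove
the main theorem and its corollaries.

\section{AW*-Algebras Containing a MASA}

In this section $\cl A\subseteq B(\cl H)$ is a C*-subalgebra that
contains $I$ and that, as an abstract C*-algebra, is an AW*-algebra. We
write $\bigvee e_i$ for a supremum of projections taken in $\cl A$, and
$\sum e_i$ for a strong sum taken in $B(\cl H)$. The central cover
$c(e)$ and the relations $\sim$ and $\precsim$ refer to $\cl A$. We
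use the following standard facts about AW*-algebras, for which see
\cite{Be}.
\begin{itemize}
\item[(A1)] If $xe_i=0$ for all $i$, then $x\bigvee e_i=0$. The
annihilator of an ideal is generated by a central projection.
\item[(A2)] If partial isometries $v_i$ have orthogonal initial
projections $e_i$ and orthogonal final projections $f_i$, then there is
a $v$ with $v^*v=\bigvee e_i$, $vv^*=\bigvee f_i$ and $ve_i=v_i$ for all
$i$.
\item[(A3)] Corners are AW*-algebras. A maximal abelian subalgebra
contains the suprema of its projections and has extremally
disconnected spectrum.
\item[(A4)] The left and right supports of an element are equivalent.
The comparison theorem and the decomposition into types hold as they do
for von Neumann algebras. A finite algebra has a faithful, additive,
center-valued dimension function on its projections.
\end{itemize}

\begin{defn} An orthogonal family $(e_i)$ of projections in $\cl A$ is
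{\bf summable} if $\sum e_i\in\cl A$, or equivalently, if $\sum
e_i=\bigvee e_i$.
\end{defn}

The first lemma is a form of Pedersen's theorem.

\begin{lemma}\label{ped} If every orthogonal family in $\cl A$ is
summable, then $\cl A$ is weak*-closed.
\end{lemma}
\begin{proof} On a maximal abelian subalgebra of $\cl A$, every vector
state is completely additive and hence normal. So this subalgebra
contains the strong limits of its bounded increasing nets, and is
weak*-closed \cite[Theorem~2.4.4]{Pe2}. By \cite{Pe}, a C*-algebra of
operators is weak*-closed if all of its maximal abelian subalgebras
are.
\end{proof}

\begin{lemma}\label{transfer} Let $(e_i)$ and $(f_i)$ be orthogonal
families with $e_i\precsim f_i$ for all $i$. If $(f_i)$ is summable,
then so is $(e_i)$.
\end{lemma}
\begin{proof} Put $e=\bigvee e_i$ and $f=\sum f_i\in\cl A$. By (A2)
there is a $v\in\cl A$ with $v^*v=e$ and $ve_i=f_ive_i$. The elements
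$f_iv-ve_i$ and $fv-v$ annihilate $I-e$ and every $e_j$, so they are
$0$ by (A1). Hence $\sum e_i=\sum v^*f_iv=v^*fv=e$.
\end{proof}

\begin{lemma}\label{count} If $\cl A$ contains a MASA $\cl M$ of
$B(\cl H)$, then every orthogonal sequence $(e_n)$ in $\cl A$ is
summable.
\end{lemma}
\begin{proof} Orthogonal families in $\cl M$ are summable, so it is
enough to find orthogonal projections $f_n\in\cl M$ with $e_n\precsim
f_n$. The center of $\cl A$ lies in $\cl M$, and by (A2) we may treat
the summands in the type decomposition separately. The main theorem of
\cite{HR} says that if $\cl B$ is an AW*-algebra, then a commuting set
of normal elements of $M_k(\cl B)$ can be diagonalized by a single
unitary.

Suppose that $\cl A$ is properly infinite. Write $\cl A\cong M_2(\cl
B)$, with diagonal matrix units $E_{11}\sim E_{22}\sim I$. If $u\cl
Mu^*$ consists of diagonal matrices, then $f_1=u^*E_{11}u$ commutes with
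$\cl M$. Thus $f_1\in\cl M$ and $f_1\sim I-f_1\sim I$. Repeating this in
the corner given by $I-f_1$, and so on, we obtain orthogonal
$f_n\in\cl M$ with $f_n\sim I$.

Suppose that $\cl A\cong M_k(\cl B)$ with $\cl B$ abelian. Then $\cl M$
is conjugate to the full diagonal algebra. The $e_n$ can also be
diagonalized, so one unitary conjugates all of them into $\cl M$.

Finally, let $\cl A$ be of type II$_1$. By
\cite[Proposition~3.1(c)]{HR}, if $e\precsim g$ and $g\in\cl M$, then
$e$ is equivalent to a subprojection of $g$ in $\cl M$. Given orthogonal
$f_k\sim e_k$ in $\cl M$ for $k<n$, finiteness gives $e_n\precsim
I-\sum_{k<n}f_k$. So the $f_n$ can be chosen inductively.
\end{proof}

When $\cl H$ is separable, Lemmas~\ref{ped} and \ref{count} already
show that such an $\cl A$ is weak*-closed. In general, the passage from
countable to complete additivity can be obstructed by measurable
cardinals, even for pure states; see Blecher and Weaver \cite{BW}. We
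avoid any assumption about cardinals by using the MASA a second time.
This requires two more lemmas.

\begin{lemma}\label{kernel} Let $\kappa$ be an uncountable cardinal,
and suppose that every orthogonal family of fewer than $\kappa$
projections in $\cl A$ is summable. Given fewer than $\kappa$ elements
of $\cl A$, the projections onto the closed span of their ranges and
onto their common kernel belong to $\cl A$.
\end{lemma}
\begin{proof} Let $b\in\cl A$ be positive. In a maximal abelian
subalgebra containing $b$, let $r_n$ be the characteristic function of
the closure of $\{b>1/n\}$. Then $r_n\le nb$ and $\|b(I-r_n)\|\le1/n$.
So the $r_n$ increase strongly to the range projection of $b$, which
therefore lies in $\cl A$.

Now well-order the given elements as $(x_\alpha)$, and let $g_\beta$
be the projection onto the closed span of the ranges of the $x_\alpha$
with $\alpha<\beta$. Then $g_{\beta+1}$ is the range projection of
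$g_\beta+x_\beta x_\beta^*$, and
$g_\beta=\sum_{\alpha<\beta}(g_{\alpha+1}-g_\alpha)$ at limit
ordinals. The first claim follows by induction, and the second by
taking adjoints.
\end{proof}

The next lemma belongs to the dimension theory of properly infinite
projections (compare \cite{HR}). We include a proof of the form that we
need.

\begin{lemma}\label{small} Let $\cl A$ be of type III. Then every
nonzero projection $q$ has a nonzero subprojection $f$ such that
$c(r)f\precsim r$ for every projection $r\in\cl A$.
\end{lemma}
\begin{proof} For $g\ne0$, let $\delta(g)$ be the least cardinal
$\alpha$ such that $g$ does not dominate $\alpha$ orthogonal,
equivalent, nonzero projections. Since $g$ is properly infinite,
$\delta(g)>\aleph_0$. Choose $0\ne f\le q$ with $\delta(f)$ as small as
possible.

Let $0\ne g\le f$ and $\aleph_0\le\alpha<\delta(f)$. Every nonzero
subprojection of $g$ dominates $\alpha$ orthogonal, equivalent, nonzero
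projections. By a maximality argument and (A2), $g$ is the supremum of
$\alpha$ orthogonal, equivalent projections. Since
$\alpha\cdot\alpha=\alpha$, it is also the supremum of $\alpha$
orthogonal projections that are each equivalent to $g$.

By another maximality argument and (A2), it suffices to show that if
$c(r)f\ne0$, then $0\ne zf\precsim r$ for some central projection $z\le
c(r)$. Choose $0\ne g\le f$ with $g\precsim r$, and a maximal
orthogonal family $(g_s)_{s\in S}$ of subprojections of $f$ equivalent
to $g$. By comparison and maximality there is a nonzero central $z\le
c(g)$ with $z(f-\bigvee g_s)\precsim g$. Put
$\alpha=\max(|S|,\aleph_0)<\delta(f)$. Then $zf$ is the supremum of at
most $\alpha$ orthogonal projections that are each $\precsim g$. By the
previous paragraph, $zf\precsim g\precsim r$.
\end{proof}

\begin{thm}\label{aw} Let $\cl A\subseteq B(\cl H)$ be a C*-subalgebra
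that contains a MASA $\cl M$ of $B(\cl H)$. If $\cl A$ is an
AW*-algebra, then $\cl A$ is weak*-closed.
\end{thm}
\begin{proof} Suppose not. By Lemma~\ref{ped} there is an orthogonal
family $(e_i)_{i<\kappa}$ that is not summable, and we take the
cardinal $\kappa$ as small as possible. By Lemma~\ref{count}, $\kappa$
is uncountable, so Lemma~\ref{kernel} applies. Put $e=\bigvee e_i$ and
choose a unit vector $\xi\in e\cl H$ with $e_i\xi=0$ for all $i$. The
projection onto $\overline{\cl A\xi}$ lies in $\cl A'\subseteq\cl
M\subseteq\cl A$. Cutting down by it, we may assume that $\xi$ is cyclic
for $\cl A$. Then $\xi$ gives a faithful state on the center of $\cl
A$.

For $J\subseteq\kappa$, put $e_J=\bigvee_{i\in J}e_i$ and
$\mu(J)=\|e_J\xi\|^2$. By the minimality of $\kappa$, this is a
probability measure on all subsets of $\kappa$ that is additive over
families of fewer than $\kappa$ disjoint sets. Points are null, and a
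union of fewer than $\kappa$ null sets is null. We will construct a
summable family of size $\kappa$ and compare it with $(e_i)$.

\medskip
{\em Step 1. For each nonzero projection $r\in\cl A$, we have $\dim
r\cl H\ge\kappa$, and every positive functional on $r\cl Ar$ vanishes
on some nonzero projection. Moreover, $\cl A$ is of type III.}

Choose $x\in\cl A$ with $rx^*\xi\ne0$, and let $J=\{i:e_ixr\ne0\}$. By
(A1), $rx^*e_{\kappa\setminus J}=0$. Hence $e_J\xi\ne0$, and so
$|J|=\kappa$. Each vector is annihilated by all but countably many
$e_i$, so $\dim r\cl H\ge\kappa$. If $\psi$ is a positive functional on
$r\cl Ar$, then $\sum_i\psi(rx^*e_ixr)<\infty$. Thus $\psi$ vanishes on
the nonzero positive element $rx^*e_ixr$ for some $i\in J$, and this
element dominates a positive multiple of a nonzero projection.

If $r$ were finite, then the dimension function and a faithful state on
the center would show that orthogonal families of nonzero projections
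in $r\cl Ar$ are countable. By Lemmas~\ref{count} and \ref{ped}, $r\cl
Ar$ would be a countably decomposable von Neumann algebra on $r\cl H$.
It would then have a faithful state, which we have just excluded.

\medskip
By Maharam's theorem \cite{Ma}, there is a nonzero projection $q\in\cl
M$ such that $\cl Mq$, acting on $q\cl H$, can be identified with
$L^\infty(\bb T^\Lambda)$ acting on $L^2(\bb T^\Lambda)$, for some set
$\Lambda$. By Step~1, $|\Lambda|\ge\kappa$. Let $u_j$, $j<\kappa$, be
distinct coordinate functions, regarded as unitaries of $\cl Mq$, and
let $\mathbf 1\in q\cl H$ be the constant function.

\medskip
{\em Step 2. For $\alpha<\kappa$ there are distinct coordinates
$w_\alpha=u_{j(\alpha)}$, projections $f_\alpha\le q$ in $\cl A$ with
$c(f_\alpha)=c(q)$, and null sets $N_\alpha\subseteq\kappa$, such that
for all integers $k\ge0$,}
\begin{align}
f_\beta w_\beta^{-k}w_\alpha^kf_\alpha&=0\qquad(\beta<\alpha),
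\label{orth}\\
f_\alpha w_\alpha^{-k}u_j^k\mathbf 1&=0\qquad(j\notin N_\alpha).
\label{room}
\end{align}

Suppose that these have been chosen for all $\beta<\alpha$. Pick
$j(\alpha)$ outside the null set
$\bigcup_{\beta<\alpha}(N_\beta\cup\{j(\beta)\})$. Let $r$ be the
projection onto the common kernel in $q\cl H$ of the operators $f_\beta
w_\beta^{-k}w_\alpha^k$, for $\beta<\alpha$ and $k\ge0$. Then $r\in\cl
A$ by Lemma~\ref{kernel}, and $r\mathbf 1=\mathbf 1$ by \eqref{room}.
Since $\mathbf 1$ is separating for $\cl Mq$, it follows that
$c(r)=c(q)$.

Put $\eta_{j,k}=w_\alpha^{-k}u_j^k\mathbf 1$ and define a positive
functional on $\cl A$ by
\[
\psi(x)=\sum_{k\ge0}2^{-k}\int_\kappa\langle
x\eta_{j,k},\eta_{j,k}\rangle\,d\mu(j).
\]
Take a maximal family of nonzero subprojections of $r$ that have
orthogonal central covers and on which $\psi$ vanishes. This family is
countable, so its strong sum $f_\alpha$ lies in $\cl A$. By Step~1 and
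maximality, $c(f_\alpha)=c(r)$. Each member of the family annihilates
every $\eta_{j,k}$ with $j$ outside a null set, which gives $N_\alpha$
and \eqref{room}. Finally, \eqref{orth} holds because $f_\alpha\le r$.

\medskip
{\em Step 3. The family $(f_\alpha)_{\alpha<\kappa}$ is summable.}

It is orthogonal, by \eqref{orth} with $k=0$. Put $F=\bigvee f_\alpha$.
By \eqref{orth} and (A2), for each $k\ge0$ there is an $x_k\in q\cl Aq$
with $x_k^*x_k=F$ and $x_kf_\alpha=w_\alpha^kf_\alpha$ for all
$\alpha$. Hence
\begin{equation}\label{recover}
f_\alpha w_\alpha^{-k}x_k=f_\alpha x_k^*x_k=f_\alpha.
\end{equation}
Let $\zeta\in F\cl H$ satisfy $f_\alpha\zeta=0$ for all $\alpha$. We
must show that $\zeta=0$.

Put $\zeta_k=x_k\zeta\in L^2(\bb T^\Lambda)$, and let $s\in\cl Mq$ be
the characteristic function of the set on which all of the $\zeta_k$
vanish. Let $p$ be the projection onto the common kernel in $q\cl H$ of
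the following countably many elements of $\cl A$:
\[
sx_k,\qquad
\frac{\zeta_l}{1+|\zeta_k|+|\zeta_l|}\,x_k
-\frac{\zeta_k}{1+|\zeta_k|+|\zeta_l|}\,x_l\qquad(k,l\ge0).
\]
Then $p\in\cl A$ and $p\zeta=\zeta$. If $\eta\in p\cl H$, then at almost
every point the sequence $(x_k\eta)_k$ is a multiple of $(\zeta_k)_k$.
So there is a measurable function $g$ with $x_k\eta=g\zeta_k$ for all
$k$.

The functions $\zeta_k$ depend on only countably many coordinates. So
there is a countable set $C\subseteq\kappa$ such that none of them
depends on $w_\alpha$ when $\alpha\notin C$. For such $\alpha$, the
sequence $(w_\alpha^{-k}\zeta_k)_k$ is bounded and orthogonal, and hence
tends weakly to $0$. The bounded sequence
$w_\alpha^{-k}x_k\eta=gw_\alpha^{-k}\zeta_k$ then also tends weakly to
$0$, as we see by pairing it with functions supported on sets where $g$
is bounded. By \eqref{recover}, $f_\alpha\eta=0$. Thus $f_\alpha p=0$
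for $\alpha\notin C$, and (A1) gives $(\bigvee_{\alpha\notin
C}f_\alpha)\zeta=0$. By Lemma~\ref{count}, we also have
$(\bigvee_{\alpha\in C}f_\alpha)\zeta=0$. Hence $\zeta=F\zeta=0$.

\medskip
{\em Step 4. The contradiction.}

Let $0\ne f\le q$ be given by Lemma~\ref{small}, so that $f\precsim
f_i$ for all $i<\kappa$. Fix $x\in\cl A$, and let $e_i'\le e_i$ be the
range projection of $e_ixf$. Then $e_i'\precsim f\precsim f_i$, so
$e'=\sum e_i'$ lies in $\cl A$ by Step~3 and Lemma~\ref{transfer}.
Clearly $e'\xi=0$. Since $e_i(e-e')xf=(e_i-e_i')xf=0$ for all $i$, we
have $(e-e')xf=0$ by (A1). Therefore $fx^*\xi=fx^*(e-e')\xi=0$. This
holds for every $x\in\cl A$, and $\xi$ is cyclic, so $f=0$.
\end{proof}

\section{$\bb Z$-Equivariant Projections}

In this section we give two examples. The first shows how far the range
of a MASA bimodule projection can be from a ternary subalgebra. The
second shows that our main theorem does not extend from $B(\cl H)$ to
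all von Neumann algebras.

We first recall the theorem of Choi and Effros \cite{CE}; see also
\cite[Chapter~15]{Pa}. If $\Psi$ is a unital, completely positive
idempotent on $B(\cl H)$, then
\begin{equation}\label{ce}
\Psi(s\Psi(T))=\Psi(sT)\qquad(s\in\cl R(\Psi),\ T\in B(\cl H)),
\end{equation}
and $\cl R(\Psi)$, with its given norm, involution and matrix order, is
a C*-algebra under the product $s\circ t=\Psi(st)$. We denote this
C*-algebra by $\cl N(\Psi)$. It is monotone complete, since the supremum
of a bounded increasing net is obtained by applying $\Psi$ to its
strong limit. In particular, it is an AW*-algebra.

Identify $L^2(\bb T)$ with $\ell^2(\bb Z)$, with basis $(\delta_k)$, so
that $L^\infty(\bb T)$ is the commutant of the bilateral shift $B$. The
{\em diagonals} of an operator $(t_{i,j})$ are the sequences
$(t_{k+m,k})_{k\in\bb Z}$, for $m\in\bb Z$. Let $\Phi$ be a unital,
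completely positive idempotent on $\ell^\infty(\bb Z)$ that is $\bb
Z$-equivariant, i.e., commutes with translations. By
\cite[Theorem~3.1]{Pa2}, applying $\Phi$ to every diagonal defines a
unital, completely positive, idempotent $L^\infty(\bb T)$-bimodule map
$\Gamma_\Phi$ on $B(\ell^2(\bb Z))$. Its range consists of the
operators whose diagonals all lie in $\cl R(\Phi)$.

For example, a nonprincipal idempotent ultrafilter $\omega$ on $\bb Z$
gives an equivariant, idempotent *-homomorphism,
$\pi_\omega(v)_k=\lim_{n\to\omega}v_{k+n}$. It annihilates $c_0(\bb Z)$
and fixes every character \cite[Theorem~2.13]{Pa2}, and so it fixes
every periodic sequence. Thus the next theorem applies to it. The use
of almost disjoint sets in the proof follows Feldman and Fell
\cite{FF}.

\begin{thm}\label{wild} Let $\Phi$ be a $\bb Z$-equivariant, unital,
completely positive idempotent on $\ell^\infty(\bb Z)$ that fixes the
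periodic sequences and annihilates $c_0(\bb Z)$. Then $\cl
N(\Gamma_\Phi)$ has no nonzero representation on a separable Hilbert
space.
\end{thm}
\begin{proof} Write $\cl N=\cl N(\Gamma_\Phi)$. We first find
isometries in $\cl N$ with orthogonal ranges. Enumerate $\bb Z$, and for
$j\ge1$ put $P_j=k_j+2^{j+1}\bb Z$, where $k_j$ is the first integer not
in $P_1\cup\dots\cup P_{j-1}$. Such an integer exists because this union
has density less than $1/2$. The sets $P_j$ partition $\bb Z$. Choose
distinct integers $t_j$ with $P_j+t_j=2^j+2^{j+1}\bb Z$, and set
$V\delta_k=\delta_{k+t_j}$ for $k\in P_j$. Then $V$ is an isometry into
$\ell^2(2\bb Z)$ whose diagonals are periodic. So $V$ and $W=BV$ lie in
$\cl N$, and $V^*\circ V=W^*\circ W=I$ and $V^*\circ W=0$. For the rest
of the proof, products are taken in $\cl N$. The elements $w_n=W^nV$
are isometries with orthogonal ranges.

Suppose that $\rho$ is a nonzero representation of $\cl N$ on a
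separable space. We may assume that it is unital. We claim that
$\sum\rho(e_n)=I$ for every orthogonal sequence $(e_n)$ with $\bigvee
e_n=I$. For each infinite set $J=\{j_1<j_2<\cdots\}\subseteq\bb N$,
(A2) gives an isometry $u_J\in\cl N$ with $u_Je_n=w_{j_n}e_n$. If $J\cap
J'$ is finite, then there is a $k$ with $e_mu_J^*u_{J'}e_n=0$ for all
$m,n>k$. By (A1), $gu_J^*u_{J'}g=0$, where $g=I-e_1-\dots-e_k$. So if a
unit vector $\eta$ were annihilated by every $\rho(e_n)$, then the
vectors $\rho(u_J)\eta$ would be orthonormal as $J$ runs through an
uncountable almost disjoint family. This proves the claim.

Fix a unit vector $\xi$. For a periodic set $E\subseteq\bb Z$, let
$\chi_E\in\cl N$ be the corresponding diagonal projection, and put
$\nu(E)=\langle\rho(\chi_E)\xi,\xi\rangle$. Suppose that disjoint
periodic sets $E_n$ cover all of $\bb Z$ except for a finite set $F$. A
projection $g\in\cl N$ that is orthogonal to every $\chi_{E_n}$
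satisfies $0\le g\le\chi_F$ as an operator, and so
$g\le\Gamma_\Phi(\chi_F)=0$. Hence $\bigvee\chi_{E_n}=I$, and
$\sum\nu(E_n)=1$ by the claim.

Applying this to the sets $(k+2^n\bb Z)\setminus(k+2^{n+1}\bb Z)$,
$n\ge0$, we find that $\nu(k+2^n\bb Z)\to0$ for each $k$. Choose $n_k$
with $\sum_{k\in\bb Z}\nu(k+2^{n_k}\bb Z)<1$. Making these sets
disjoint gives a partition of $\bb Z$ into periodic sets $E_n$ with
$\sum\nu(E_n)<1$, a contradiction.
\end{proof}

\begin{cor}\label{isom} Let $\Phi$ be as in Theorem~\ref{wild}, and let
$\cl B$ be a unital C*-algebra that has $\cl N(\Gamma_\Phi)$ as a
C*-subalgebra. Then $\cl B$ is not linearly isometric to a ternary
subalgebra of $B(\cl K)$ for any separable $\cl K$. In particular, this
holds for $\cl R(\Gamma_\Phi)$.
\end{cor}
\begin{proof} Let $\theta$ be such an isometry. By Harris \cite{Ha}, a
surjective linear isometry between norm closed ternary subalgebras
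preserves the product $xy^*z+zy^*x$. Thus $u=\theta(1)$ is a partial
isometry, $\theta(x^*)=u\theta(x)^*u$ and
$\theta(x^2)=\theta(x)u^*\theta(x)$. It follows that $x\mapsto
u^*\theta(x)$ is a one-to-one Jordan *-homomorphism into $B(\cl K)$. By
St{\o}rmer \cite{St}, it is the sum of a *-homomorphism and a
*-antihomomorphism, and one of these is nonzero on $\cl
N(\Gamma_\Phi)$. Composing with a transpose if necessary, we contradict
Theorem~\ref{wild}.
\end{proof}

Our second example borrows from \cite{Pa2} the idea of averaging two
equivariant homomorphisms.

\begin{prop}\label{two} On the hyperfinite II$_1$ factor there is a
unital, completely positive, idempotent MASA bimodule map whose range
is weak*-closed and is not a C*-subalgebra.
\end{prop}
\begin{proof} Let $X=\{0,1\}^{\bb Z}$, with the uniform product measure
and the shift, and let $\bb Z$ act diagonally on $X^2$. Define
$\theta:L^\infty(X)\to L^\infty(X^2)$ by
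$\theta(f)(x,y)=(f(x)+f(y))/2$. The map $f\otimes g\mapsto fg$ is a
*-homomorphism on the C*-tensor product, and since $L^\infty(X)$ is
injective, it has a unital, completely positive extension
$m:L^\infty(X^2)\to L^\infty(X)$. Averaging with an invariant mean on
$\bb Z$, we may take $m$ to be equivariant. Note that $m\theta$ is the
identity.

The von Neumann crossed product of an algebra by an automorphism
$\alpha$ consists of the bounded matrices over the algebra with
$x_{i+1,j+1}=\alpha^{-1}(x_{i,j})$. Applying $\theta$ and $m$ entrywise,
we obtain unital, completely positive maps $\tilde\theta$ and $\tilde
m$ between the crossed products, and $\tilde m\tilde\theta$ is the
identity. So $\tilde\theta$ is a weak*-continuous isometry, and
$\tilde\theta\tilde m$ is an idempotent with weak*-closed range on
$L^\infty(X^2)\rtimes\bb Z$. The action on $X^2$ is free and ergodic, so
this algebra is the hyperfinite II$_1$ factor and its scalar matrices
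form a MASA. The idempotent fixes this MASA, and hence is a bimodule
map over it.

If the range were an algebra, then, looking at diagonal matrices, for
each $f$ we would have $\theta(f)^2=\theta(h)$ for some $h$. Applying
$m$ gives $h=f^2$. But $\theta(f^2)-\theta(f)^2=(f(x)-f(y))^2/4$, which
is nonzero unless $f$ is constant.
\end{proof}

\section{MASA Bimodule Projections}

We now state the main theorem. We give its consequences first and its
proof afterwards.

\begin{thm}\label{main} Let $\cl H$ be a Hilbert space, let $\cl
M\subseteq B(\cl H)$ be a MASA, and let $\Phi:B(\cl H)\to B(\cl H)$ be a
contractive, idempotent $\cl M$-bimodule map. Then:
\begin{itemize}
\item[(i)] the weak*-closure of $\cl R(\Phi)$ is a ternary subalgebra;
\item[(ii)] $\cl R(\Phi)$ is a ternary subalgebra if and only if it is
weak*-closed.
\end{itemize}
\end{thm}

A weak*-continuous idempotent has weak*-closed range, so this contains
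Solel's theorem.

\begin{cor} For an $\cl M$-bimodule $\cl X\subseteq B(\cl H)$, any two
of the following imply the third:
\begin{itemize}
\item[(a)] $\cl X$ is weak*-closed;
\item[(b)] $\cl X$ is a ternary subalgebra;
\item[(c)] $\cl X$ is the range of a contractive, idempotent $\cl
M$-bimodule map.
\end{itemize}
\end{cor}
\begin{proof} It remains only to recall the standard proof that (a) and
(b) imply (c); compare \cite{ET}. Place $\cl X$ in the $(1,2)$-corner of
$B(\cl H\oplus\cl H)$. The von Neumann algebra $\cl W$ generated by $\cl
X$ and $\cl M\oplus\cl M$ has $(1,2)$-corner $\cl X$, and $\cl W'$ is
abelian. Averaging over the unitary group of $\cl W'$ with an invariant
mean gives a conditional expectation onto $\cl W$, which we restrict to
the corner.
\end{proof}

\begin{cor}\label{atomic} Every contractive, idempotent $\cl
M$-bimodule map on $B(\cl H)$ has a ternary subalgebra as its range if
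and only if $\cl M$ is atomic. If $\cl M$ is not atomic, then there is a
unital, completely positive counterexample. When $\cl H$ is separable,
it can be chosen so that its range is not linearly isometric to any
ternary subalgebra of $B(\cl H)$.
\end{cor}
\begin{proof} Bounded bimodule maps over an atomic MASA are Schur
product maps. They are weak*-continuous, so Theorem~\ref{main} applies.

If $\cl M$ is not atomic, then by Maharam's theorem there is a nonzero
projection $q\in\cl M$ with $q\cl H=L^2(\bb T)\otimes\cl H_1$ and $\cl
Mq=L^\infty(\bb T)\bar\otimes\cl M_1$, for some MASA $\cl M_1$ on $\cl
H_1$. Let $\Gamma=\Gamma_{\pi_\omega}$. Write the operators on $q\cl H$
as matrices over $B(L^2(\bb T))$, and let $\tilde\Gamma$ apply $\Gamma$
to each entry. Then
\[
\Psi(T)=\tilde\Gamma(qTq)+(I-q)T(I-q)
\]
is a unital, completely positive idempotent that fixes $\cl M$, and so
it is an $\cl M$-bimodule map. We have $T\otimes I_{\cl H_1}\in\cl
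R(\Psi)$ if and only if $T\in\cl R(\Gamma)$, and these operators form a
copy of $\cl N(\Gamma)$ in $\cl N(\Psi)$. Both remaining claims follow
from Corollary~\ref{isom}.
\end{proof}

Paulsen \cite[Problem~3.3]{Pa2} asked whether $\cl R(\Gamma_\Phi)$ can
fail to be a C*-subalgebra when $\cl R(\Phi)$ is one. By
Corollary~\ref{isom}, this happens for $\Phi=\pi_\omega$. We can now say
exactly when it happens.

\begin{cor} Let $\Phi$ be a $\bb Z$-equivariant, unital, completely
positive idempotent on $\ell^\infty(\bb Z)$. Then $\cl R(\Gamma_\Phi)$
is a C*-subalgebra if and only if $\Phi$ is the identity map or has
finite rank. In all other cases, $\cl R(\Gamma_\Phi)$ is a proper,
weak*-dense subspace of $B(\ell^2(\bb Z))$.
\end{cor}
\begin{proof} If $\Phi$ is the identity or has finite rank, then $\cl
R(\Phi)$ is weak*-closed. Hence so is $\cl R(\Gamma_\Phi)$, which is
therefore a C*-subalgebra.

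Suppose that $\Phi$ has infinite rank. An operator that commutes with
$\cl R(\Gamma_\Phi)$ is a Laurent matrix $(a_{i-j})$, and
$a_{i-j}(v_i-v_j)=0$ for all $v\in\cl R(\Phi)$. If $a_m\ne0$ for some
$m\ne0$, then every such $v$ has period $m$, which is impossible. So the
commutant is trivial, and $\cl R(\Gamma_\Phi)$ is weak*-dense by
Theorem~\ref{main}(i). It is proper unless $\Phi$ is the identity, and
Theorem~\ref{main}(ii) completes the proof.
\end{proof}

\begin{remark} Theorem~\ref{main} applies to bimodule maps over any von
Neumann algebra $\cl W$ with abelian commutant, since such an algebra
contains a MASA. It fails for every other $\cl W$. Indeed, if $v\in\cl
W'$ is a nonzero partial isometry with $e=v^*v$ orthogonal to $vv^*$,
then $T\mapsto eTe+\frac12vTv^*$ is a weak*-continuous, contractive,
idempotent $\cl W$-bimodule map. Its range contains $e+\frac12vv^*$ but
not the cube of this operator. By Proposition~\ref{two}, the theorem
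also fails when $B(\cl H)$ is replaced by the hyperfinite II$_1$
factor.
\end{remark}

The proof of Theorem~\ref{main} needs two further results. The first
is part (i) in the completely positive case.

\begin{prop}\label{bicom} Let $\Psi$ be a unital, completely positive,
idempotent $\cl M$-bimodule map on $B(\cl H)$, and let $\cl S=\cl
R(\Psi)$. Then the center of $\cl N(\Psi)$ is the commutant $\cl
S'\subseteq\cl M$, and the weak*-closure of $\cl S$ is $\cl S''$.
\end{prop}
\begin{proof} Write $\cl N=\cl N(\Psi)$. We have $\cl M\subseteq\cl S$,
and $a\circ s=as$ and $s\circ a=sa$ for $a\in\cl M$ and $s\in\cl S$. So
the center of $\cl N$ and $\cl S'$ both lie in $\cl M'=\cl M$, and they
coincide.

The inclusion of $\cl N$ into $B(\cl H)$ is unital and completely
positive. By Stinespring's theorem there are a unital representation
$\pi:\cl N\to B(\cl K)$ and an isometry $V:\cl H\to\cl K$ with
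$s=V^*\pi(s)V$. Expanding $(\pi(a)V-Va)^*(\pi(a)V-Va)$ shows that
$\pi(a)V=Va$ for $a\in\cl M$. We claim that
\begin{equation}\label{center}
V^*\pi(\cl N)'V\subseteq\cl S'.
\end{equation}
The map $E:B(\cl K)\to\cl N$ given by $E(T)=\Psi(V^*TV)$ is unital and
completely positive, and $E(\pi(s))=s$. Hence $\pi(\cl N)$ lies in the
multiplicative domain of $E$ \cite{Ch}. For $y\in\pi(\cl N)'$ and
$s\in\cl N$, it follows that
\[
E(y)\circ s=E(y\pi(s))=E(\pi(s)y)=s\circ E(y),
\]
so $E(y)\in\cl S'$. On the other hand, $V^*yV$ commutes with $\cl M$. So
it belongs to $\cl M$ and is fixed by $\Psi$. Thus $V^*yV=E(y)$, which
proves \eqref{center}.

Now let $P\in\cl S''$ be a projection, and let $Q\in\pi(\cl N)''$ be the
projection onto the closed span of $\pi(\cl N)'VP\cl H$. Then $QVP=VP$.
By \eqref{center}, $(I-P)V^*yVP=0$ for every $y\in\pi(\cl N)'$, and so
$QV(I-P)=0$. Hence $P=V^*QV$. Since $Q$ is a weak*-limit of elements of
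$\pi(\cl N)$, we see that $P$ is a weak*-limit of elements of $\cl S$.
The projections of $\cl S''$ span a norm dense subspace, and the result
follows.
\end{proof}

The second result combines Paulsen's off-diagonal technique
\cite[Chapter~8]{Pa} with Ellis's lemma \cite{El}. That lemma says that
a nonempty compact Hausdorff semigroup whose product is continuous in
one of the variables contains an idempotent.

\begin{lemma}\label{corner} Let $\Phi$ be as in Theorem~\ref{main}.
Then there is a unital, completely positive, idempotent $\cl
M\oplus\cl M$-bimodule map $\Psi$ on $B(\cl H\oplus\cl H)$ that acts as
$\Phi$ on the $(1,2)$-corner.
\end{lemma}
\begin{proof} A contractive MASA bimodule map is completely contractive
\cite{Sm}. (For nonseparable $\cl H$, compress by the countably
decomposable projections of $\cl M$. These increase to $I$, and $\cl M$
has a cyclic vector on the range of each.) Define
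\[
\Psi_0\begin{pmatrix}a&T\\R^*&b\end{pmatrix}
=\begin{pmatrix}a&\Phi(T)\\\Phi(R)^*&b\end{pmatrix}
\qquad(a,b\in\cl M,\ T,R\in B(\cl H)).
\]
A selfadjoint block matrix with diagonal entries $a,b\in M_n(\cl M)$
and corner $T\in M_n(B(\cl H))$ is positive if and only if $a,b\ge0$ and
$\|(a+\epsilon)^{-1/2}T(b+\epsilon)^{-1/2}\|\le1$ for all $\epsilon>0$.
Hence $\Psi_0$ is completely positive.

By Arveson's extension theorem, the set of completely positive
extensions of $\Psi_0$ to $B(\cl H\oplus\cl H)$ is nonempty. It is
compact in the point-weak* topology. It is closed under composition,
since $\Psi_0$ is an idempotent map of its domain into itself, and
composition is continuous in the left variable. So it contains an
idempotent $\Psi$. Since $\Psi$ fixes $\cl M\oplus\cl M$, it is a
bimodule map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}] Let $\Psi$ be given by
Lemma~\ref{corner}, and identify $\cl X=\cl R(\Phi)$ with the
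$(1,2)$-corner of $\cl R(\Psi)$. Since $\cl M\oplus\cl M$ is a MASA,
Proposition~\ref{bicom} shows that the weak*-closure of $\cl X$ is the
$(1,2)$-corner of the von Neumann algebra $\cl R(\Psi)''$. This proves
(i) and one implication in (ii).

Conversely, suppose that $\cl X$ is a nonzero ternary subalgebra. The
projections $p$ and $q$ onto the closed spans of $\cl R(\Phi)\cl H$ and
$\cl R(\Phi)^*\cl H$ commute with $\cl M$, and so they lie in $\cl M$.
Put $\cl H_0=p\cl H\oplus q\cl H$ and $\cl M_0=\cl Mp\oplus\cl Mq$, and
let $e_1,e_2\in\cl M_0$ be the coordinate projections. We replace $\Psi$
by its restriction to $B(\cl H_0)$, which is a bimodule map over the
MASA $\cl M_0$. With $\cl N=\cl N(\Psi)$, we still have $e_1\circ\cl
N\circ e_2=\cl X$.

Let $\cl L\subseteq B(\cl H_0)$ be the C*-algebra generated by the
corner $\cl X$. It is the closed span of $\cl X$, $\cl X^*$, $\cl X\cl
X^*$ and $\cl X^*\cl X$. It acts nondegenerately, it is an $\cl
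M_0$-bimodule, and $e_1\cl Le_2=\cl X$. By \eqref{ce} and induction,
$\Psi(s_1\cdots s_n)=s_1\circ\dots\circ s_n$ for $s_i\in\cl R(\Psi)$, so
$\Psi:\cl L\to\cl N$ is a *-homomorphism.

This homomorphism is one-to-one. Indeed, if $t$ is in its kernel, then
so is each $t_{ij}=e_ite_j$. For $x\in\cl X$, the operators $t_{12}$,
$t_{21}^*$, $t_{11}x$ and $xt_{22}$ lie both in the kernel and in $\cl
X$, and so they are $0$. By the choice of $p$ and $q$, we get $t=0$.

The image $\cl J=\Psi(\cl L)$ is the C*-subalgebra of $\cl N$ generated
by $e_1\circ\cl N\circ e_2$. Since $e_1+e_2=I$, it is an ideal of $\cl
N$. The inverse map $\cl J\to\cl L$ is a nondegenerate representation on
$\cl H_0$, so it extends to a representation $\rho$ of $\cl N$. For
$a\in\cl M_0$ and $t\in\cl L$,
\[
\rho(a)t=\rho(a\circ\Psi(t))=\rho(\Psi(at))=at,
\]
and hence $\rho(a)=a$. The kernel of $\rho$ is the annihilator of $\cl
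J$, so by (A1) it is generated by a central projection $z$ of $\cl N$.
By Proposition~\ref{bicom}, $z\in\cl M_0$, and so $z=\rho(z)=0$.

Thus $\rho(\cl N)$ is a C*-subalgebra of $B(\cl H_0)$ that is an
AW*-algebra and contains the MASA $\cl M_0$. By Theorem~\ref{aw} it is
weak*-closed, and therefore so is $e_1\rho(\cl N)e_2=\rho(\cl X)=\cl X$.
\end{proof}

\end{document}
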